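\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gR}{\mathscr{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\ze}{\zeta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
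\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{On the resurgence of the hydrodynamic expansion\\
of holographic Bjorken flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the hydrodynamic gradient expansion of holographic Bjorken flow,
which is defined by the nonlinear Einstein equations in five dimensions, is
resurgent: its Borel transform continues analytically along every path that
avoids the sums of quasinormal frequencies of the black brane, as had been
predicted on numerical grounds. The series is also Borel summable outside an
acute cone. Both results hold for a one-parameter family of power-law flows
containing Bjorken flow, and we prove factorial divergence for all values of the
parameter outside a discrete set.
\end{abstract}

\section{Introduction}

In the AdS/CFT correspondence, the boost-invariant expansion of strongly coupled
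$\mathcal N=4$ Yang--Mills plasma, or Bjorken flow, is described by the Einstein
equations $R_{ab}=-4g_{ab}$ in five dimensions. At large proper time~$\tau$
these equations have a formal solution in powers of $\tau^{-2/3}$ \cite{JP06}.
The resulting series for the energy density is the \emph{hydrodynamic gradient
expansion} of the plasma.

Heller, Janik and Witaszczyk \cite{HJW13} computed $240$ of its coefficients.
They observed factorial growth, and found that the first singularities of the
Borel transform match the lowest quasinormal frequencies of the static black
brane. The computation was extended in \cite{CGM18}. Aniceto, Jankowski, Meiring
and Spali\'nski \cite{AJMS19} then gave detailed numerical evidence for the full
picture: the series should be resurgent in the sense of \'Ecalle \cite{Eca81},
with Borel singularities at the finite sums of quasinormal frequencies. This
picture underlies much of the work on hydrodynamic attractors; see \cite{JS23}.

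To our knowledge no part of it has been proved, not even the convergence of the
Borel transform near the origin. The nonlinear examples which are understood are
phenomenological models, in which Bjorken flow obeys an ordinary differential
equation \cite{HS15}, \cite{BD15}, \cite{ZWZ26}. For finite systems of such
equations one has the general theorems of Costin \cite{Cos98} and Kamimoto
\cite{Kam22}. These do not apply to the Einstein equations, which are
quasilinear partial differential equations with infinitely many frequencies, a
zero mode, and a degeneracy at a horizon whose position is itself unknown.

After describing the formal solution in Section~\ref{secformal} and the
quasinormal frequencies in Section~\ref{secqnm}, we state our results in
Section~\ref{secmain}. The main one, Theorem~\ref{thmmain}, says that \emph{the
Borel transform of the gradient expansion continues analytically to all sheets,
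with singularities only in the discrete additive semigroup generated by the
quasinormal frequencies, and has at most exponential growth outside an acute
cone}. We treat a family of flows depending on a parameter~$\ka$, Bjorken flow
being $\ka=-1$. Theorem~\ref{thmdiv} shows that the expansion does diverge when
$\ka$ is outside a discrete set. We do not prove that the particular value
$\ka=-1$ is outside this set: there, the evidence for divergence remains
numerical. The proofs occupy Sections~\ref{secradial}--\ref{secsing}.

The proof has two main ingredients. First, we use functions of the radial
variable which are holomorphic in a disc around the static horizon. On such
functions the linearised operator gains two derivatives in spite of its
degeneracy, so that the motion of the horizon causes no loss of regularity.
Second, we introduce Banach algebra norms which control all the sheets of the
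Borel plane at once. To estimate them we deform the path of the convolution
integral by the vector field of Sauzin \cite{Sau13}, with a distance function as
weight, as in \cite{Sau15} and \cite{Kam22}. The class of paths we use is
invariant under this deformation, so the contraction principle can replace the
expansion over trees of \cite{Kam22}.

\section{The late-time expansion}\label{secformal}

We write $D=x\pa_x$ and $H_0=1-x^4$, and consider metrics of the form
\[
\dd s^2=\frac1{x^2}\Big(-\ee^{\beta}H\,\dd t^2-2\ee^{\beta}\,\dd t\,\dd x
+\ee^{B}(\dd z_1^2+\dd z_2^2)+\ee^{-2B}\dd z_3^2\Big),
\]
where $B,\beta,H$ are functions of $(t,x)$. The conformal boundary is $x=0$. The
Einstein equations read
\begin{subequations}\label{E}
\begin{align}
\beta_x&=-\tfrac12 xB_x^2,\label{Ea}\\
(D-4)H&=-4\ee^{\beta},\label{Eb}\\
(D-3)(HB_x)&=(2D-3)B_t,\label{Ec}\\
(\ee^{-\beta}H)_t&=x\,\ee^{-\beta}B_t\,(HB_x-B_t).\label{Ed}
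\end{align}
\end{subequations}
These are equations (4e), (4a), (4b) and (4d) of \cite{CY10}, with $\Sigma=1/x$,
the prime and the dot of that paper being $-\ee^{-\beta}x^2\pa_x$ and
$\pa_t-\frac12H\pa_x$. The remaining Einstein equation follows from them. If
\eqref{Ea}--\eqref{Ec} hold, a direct computation shows that the difference~$Y$
of the two sides of~\eqref{Ed} satisfies $DY=(4-D\beta)Y$. It is therefore
enough to impose~\eqref{Ed} at $x=1$.

The static black brane is $B=\beta=0$, $H=H_0$, with horizon $x=1$. We drive it
by prescribing the boundary metric
\begin{equation}\label{bdry}
-\dd t^2+t^{\ka}(\dd z_1^2+\dd z_2^2)+t^{-2\ka}\dd z_3^2 .
\end{equation}
Let $\cO$ be the ring of holomorphic functions in the half-plane $\RE x>0$
which, near~$0$, are polynomials in $\log x$ with coefficients in $\C\{x\}$. For
$f\in\cO$ we denote by $[f]_k$ the coefficient of $x^k(\log x)^0$.

\begin{lemma}\label{lemformal}
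For each $\ka\in\C$, the system~\eqref{E} has a unique formal solution
\[
B=\ka\log t+\sum_{n\ge1}B_nt^{-n},\qquad
\beta=\sum_{n\ge1}\beta_nt^{-n},\qquad
H=H_0+\sum_{n\ge1}H_nt^{-n},
\]
where $B_n,\beta_n,H_n\in\cO$ tend to $0$ as $x\to0$. The coefficients are
polynomial in~$\ka$, and
\begin{equation}\label{defv}
B=\ka\log t+\frac{\ka x}{t}-\frac{\ka x^2}{4t^2}+x^3v,
\end{equation}
where the coefficients of the series $v$ are bounded near $x=0$.
\end{lemma}

\begin{proof}
For $f\in\cO$ and $k\le2$, the condition $f=O(x^k)$ is preserved by $D$ and by
solving $(D-3)q=f$ or $(D-4)q=f$. Suppose that the coefficients of order $<n$ are
known, and that the $B_j'$, $j<n$, are bounded near~$0$. At order $t^{-n}$,
equation~\eqref{Ec} determines $H_0B_n'$ up to a multiple of~$x^3$, which is
fixed by holomorphy at $x=1$. Thus $B_n'$ is determined, and is bounded
near~$0$. Then $B_n$ and $\beta_n$ follow by integration from~$0$.
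Equation~\eqref{Eb} gives $H_n$ up to a multiple of~$x^4$, which is fixed
by~\eqref{Ed} at $x=1$ and at order $t^{-n-1}$.

Coefficientwise we have $\beta=O(x^2)$ and $H=1+O(x^2)$. Hence~\eqref{Ec} gives
first $B_x=\ka/t+O(x)$, and then $B_x=\ka/t-\ka x/(2t^2)+O(x^2)$.
\end{proof}

\begin{Def}
The mass series of the flow is
$\mu=-[H]_4=1+\sum_{n\ge1}\mu_n(\ka)\,t^{-n}$.
\end{Def}

The first two steps of the recursion give
\begin{equation}\label{firstterms}
\mu=1-\frac{\ka^2}{t}
+\Big(\frac{3\ka^4}{8}+\frac{(\log2-1)\ka^2}{4}\Big)\frac1{t^2}+\cdots
\end{equation}

\begin{exa}[Bjorken flow]
Let $\ka=-1$ and $t=\frac32\tau^{2/3}$. After multiplication by $\tau^{2/3}$ and
a rescaling of the $z_j$, the metric~\eqref{bdry} becomes the flat metric
$-\dd\tau^2+\dd z_1^2+\dd z_2^2+\tau^2\dd z_3^2$. In \cite{HJW13} and
\cite{AJMS19} the expansion is computed with an affine radial coordinate~$r$,
and its coefficients are regular functions of $1/(r\tau^{1/3})\in[0,1]$. The
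passage to $x=1/\Sigma$ is a formal change of this variable, with leading term
the identity. The recursion above has no other solution with coefficients smooth
on $[0,1]$, so the two formal solutions are the same.

In the gauge of \cite{CY10} one has $-g_{\tau\tau}=r^2+a_4r^{-2}+O(r^{-3})$ and
$\Sigma^3=r^2(1+r\tau)(1+O(r^{-5}))$, and the energy density of the $SU(N)$
plasma is $\mathcal E=-3N^2a_4/(8\pi^2)$. From
$H=2\tau^{1/3}\dot\Sigma/\Sigma^2$ we get
\[
H=(1-q)^{1/3}(1+q/3)+a_4\tau^{4/3}x^4+O(x^5),
\qquad\text{where}\quad q(1-q)^{-2/3}=\frac{3x}{2t}.
\]
By Lagrange inversion, the coefficient of $x^4$ in the first term is
$-9/(16t^4)$. The gradient expansion is therefore
\begin{equation}\label{energy}
\mathcal E(\tau)=\frac{3N^2}{8\pi^2}\,\tau^{-4/3}\Big(\mu-\frac{9}{16t^4}\Big),
\end{equation}
in units in which the temperature behaves as $\tau^{-1/3}/\pi$.
Formula~\eqref{firstterms} gives back the known terms
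$1-\frac23\tau^{-2/3}+\frac{1+2\log2}{18}\tau^{-4/3}$.
\end{exa}

For $\ka=1$, the metric~\eqref{bdry} is conformal to the Kasner metric with
exponents $(\frac23,\frac23,-\frac13)$.

\section{The quasinormal frequencies}\label{secqnm}

Linearising~\eqref{Ec} at the black brane and setting $B=\ee^{-\ze t}\ph(x)$, we
obtain
\begin{equation}\label{qnm}
(D-3)(H_0\ph')+\ze(2D-3)\ph=0 .
\end{equation}
This equation is Fuchsian. Its exponents are $0$ and $4$ at $x=0$, and $0$ and
$\ze/2$ at $x=1$. It has no other singular point in the half-plane $\RE x>0$.

\begin{Def}
We call $\ze\in\C$ a quasinormal frequency if \eqref{qnm} has a non-zero
solution which is holomorphic in $\RE x>0$ and is $O(x^4)$ at~$0$. We denote by
$\La$ the set of quasinormal frequencies, and by $\Om$ the set of all finite
sums of elements of~$\La$, including the empty sum~$0$.
\end{Def}

Equation~\eqref{qnm} is equation (24) of \cite{AJMS19}, our $\ze$ being $\I$
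times the frequency used there. Numerically, the lowest elements of $\La$ are
$2.7467\pm3.1195\,\I$. We shall use no numerical information, only the following
statement, which is proved in Section~\ref{secradial}.

\begin{prop}\label{propqnm}
The set $\La$ is closed, discrete and contained in $\{\RE\ze>0\}$. For each
$\eps>0$, only finitely many of its points satisfy $|\arg\ze|\ge\pi/4+\eps$.
\end{prop}

It follows that
\[
\alpha=\sup\big(\{\pi/4\}\cup\{\,|\arg\om| \;:\; \om\in\La\,\}\big)<\pi/2 .
\]
Since $|\om_1+\dots+\om_k|\ge(|\om_1|+\dots+|\om_k|)\cos\alpha$ for
$\om_j\in\La$, the set $\Om$ is closed and discrete. It is stable under addition
and lies in the cone $|\arg\ze|\le\alpha$.

\section{Main result}\label{secmain}

The Borel transform of a series $\ph=\sum_{n\ge0}\ph_nt^{-n}$ with coefficients
in a Banach space is
\[
\hat\ph(\ze)=\sum_{n\ge1}\ph_n\frac{\ze^{n-1}}{(n-1)!}.
\]
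On series without constant term, it turns $\pa_t$ into multiplication by $-\ze$,
and the product into the convolution
$\hat\ph*\hat\psi(\ze)=\int_0^\ze\hat\ph(\xi)\hat\psi(\ze-\xi)\,\dd\xi$. As in
\cite{Sau13}, we say that $\hat\ph$ is \emph{$\Om$-continuable} if it converges
near~$0$ and continues analytically along every path in $\C\setminus\Om$ that
starts near~$0$. The series $\ph$ is then resurgent.

\begin{thm}\label{thmmain}
Let $\ka\in\C$.
\begin{enumerate}[(i)]
\item The Borel transform $\hat\mu$ of the mass series is $\Om$-continuable, and
each of its branches is an entire function of~$\ka$.
\item For every $\eps>0$ there is $C>0$ such that the principal branch satisfies
$|\hat\mu(\ze)|\le C\ee^{C|\ze|}$ for $\alpha+\eps\le|\arg\ze|\le\pi$.
\end{enumerate}
\end{thm}

By~\eqref{energy}, the gradient expansion of Bjorken flow is thus Gevrey-$1$ and
resurgent in the variable $\tau^{2/3}$, with Borel singularities in
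$\frac32\Om$. It is Borel summable in every direction outside the cone
$|\arg\ze|\le\alpha$. As $\alpha<\pi/2$, this yields two complex conjugate sums
for large real~$\tau$.

Our second result shows that the predicted singularities do occur.

\begin{thm}\label{thmdiv}
There is an infinite set $\La'$, with $\La\setminus2\N\subset\La'\subset\La$,
which has the following property. Fix $\om\in\La'$ and a path in
$\C\setminus\Om$ from a point near~$0$ to a point near~$\om$. Then, for all
$\ka$ outside a closed discrete subset of~$\C$, the corresponding branch of
$\hat\mu$ does not extend holomorphically to~$\om$. In particular, for $\ka$
outside a closed discrete set,
\[
0<\limsup_{n\to\infty}\big|\mu_n(\ka)/n!\big|^{1/n}<\infty .
\]
\end{thm}

\begin{rem}
We prove the analogue of Theorem~\ref{thmmain} for the whole metric. Two things
are left open: whether $\ka=-1$ belongs to the exceptional sets of
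Theorem~\ref{thmdiv} (the numerical results of \cite{HJW13} and \cite{AJMS19}
indicate that it does not, at the lowest frequencies), and the identification of
the singularities with the transseries sectors of \cite{AJMS19}.
\end{rem}

\section{Proof of the main result: Radial part}\label{secradial}

\subsection{The radial operator}

Fix $\vt\in(-\pi/4,\pi/4)$, and let $x(s)$, $s\ge0$, be the orbit of~$0$ under
the vector field $\dd x/\dd s=\ee^{\I\vt}H_0(x)$. It stays in the sector
$|\arg x|<\pi/4$, because $H_0>0$ on the sides of this sector. The tortoise
coordinate
\[
y=\int_0^x\frac{\dd x}{H_0}=\tfrac12(\operatorname{artanh}x+\arctan x)
\]
equals $s\,\ee^{\I\vt}$ along the orbit. As $x\to\infty$ in the sector, $y$ tends
to a point of $\frac\pi4(1+\I)+\frac{\I\pi}2\Z$. No such point has
argument~$\vt$, so the orbit exists for all $s\ge0$. Moreover $\RE y$ is
single-valued in the sector and bounded away from $x=1$. Hence $x(s)\to1$.

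Choose a closed disc $\Delta$ centred at~$1$, so small that
$\frac{\dd}{\dd s}|x-1|\le-|x-1|$ along all orbits in~$\Delta$. Let $\Gamma$ be
the union of $\Delta$ and of the arc of the orbit which goes from $0$
to~$\pa\Delta$. Let $\cA$ be the Banach algebra of bounded continuous functions
on $\Gamma\setminus\{0\}$ which are holomorphic inside~$\Delta$, with the
supremum norm $\|\cdot\|$. Let $\cA^j$ be the space of those $f$ for which
$f,Df,\dots,D^jf\in\cA$; on the arc, derivatives are taken along the arc. With a
suitable norm, $\cA^j$ is a Banach algebra. For $k>0$, the operators
\[
I_kf=x^{-k}\int_0^x\xi^{k-1}f(\xi)\,\dd\xi,\qquad
J_kf=x^{k}\int_1^x\xi^{-k-1}f(\xi)\,\dd\xi
\]
are right inverses of $D+k$ and $D-k$. They are bounded from $\cA$ to $\cA^1$,
since $|x(s)|$ is comparable to $s$ on the arc.

For $\ph=x^3v$, the left-hand side of~\eqref{qnm} is $x^2L(\ze)v$, where
\[
L(\ze)=P+\ze R,\qquad P=(D-1)H_0(D+3),\qquad R=x(2D+3).
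\]

\begin{lemma}\label{lemfred}
The operator $L(\ze)\colon\cA^2\to\cA$ is invertible if and only if
$\ze\notin\La$. The set $\La$ is closed and discrete, $0\notin\La$, and
$L(\ze)^{-1}$ is meromorphic in~$\C$.
\end{lemma}

\begin{proof}
If $f\in\cA^1$ vanishes at~$1$, then $f/H_0\in\cA^1$, with a norm bounded by a
constant times that of~$f$. Indeed $H_0$ is bounded below on the arc and
on~$\pa\Delta$, and the maximum principle applies in~$\Delta$. It follows that
$P$ is invertible, with inverse $I_3H_0^{-1}J_1$. The operator
$R\colon\cA^2\to\cA$ is compact by Ascoli's theorem, because
$(Rv)'=(D+1)(2D+3)v$ is bounded. By the analytic Fredholm theorem, $L(\ze)^{-1}$
is meromorphic, and its poles are the points where $L(\ze)$ has a kernel.

If $L(\ze)v=0$, then $x^3v$ solves~\eqref{qnm} and is holomorphic at~$1$, so it
extends to $\RE x>0$. It is $O(x^3)$, and hence $O(x^4)$ in view of the
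exponents at~$0$. Conversely, a quasinormal mode $\ph$ gives the element
$x^{-3}\ph$ of the kernel.
\end{proof}

\subsection{High frequencies}

Set $\chi=x^{3/2}v$. Then $Rv=2x^{1/2}\chi_x$, and the equation $L(\ze)v=g$
becomes
\begin{equation}\label{schr}
\chi_{yy}+2\ze\chi_y-V\chi=x^{-1/2}H_0\,g,\qquad
V=\frac{H_0\,(15+9x^4)}{4x^2}.
\end{equation}

\begin{lemma}\label{lemhigh}
For every $c>0$ there is $C>0$ such that, if $|\ze|\ge C$ and
$\RE(\ze\ee^{\I\vt})\le-c|\ze|$, then
\[
\|v\|_{\cA^2}+|\ze\,v(1)|\le C\,\|L(\ze)v\|\qquad\text{for all }v\in\cA^2 .
\]
\end{lemma}

\begin{proof}
Let $g=L(\ze)v$ and $\la=-\ze\ee^{\I\vt}$, so that $\RE\la\ge c|\la|$. Along any
orbit contained in~$\Gamma$, with a prime for $\dd/\dd s$,
equation~\eqref{schr} reads
\begin{equation}\label{orbit}
\chi''-2\la\chi'-U\chi=f_0,\qquad
U=\ee^{2\I\vt}V,\quad f_0=\ee^{2\I\vt}x^{-1/2}H_0\,g .
\end{equation}
Since $\chi'$ is bounded,
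\begin{equation}\label{deriv}
\chi'(s)=-\int_s^\infty\ee^{-2\la(s'-s)}(f_0+U\chi)(s')\,\dd s' .
\end{equation}

\smallskip\noindent a)
We first bound $\chi$ on the orbit of~$0$, by comparison with Bessel's equation.
Put $W=U-15/(4s^2)$ and $\varpi(s)=s^{-1/2}(1+s)^{-3/2}$. We have
$x=s\ee^{\I\vt}(1+O(s^4))$ near $s=0$, and $H_0$ decays exponentially as
$s\to\infty$. Hence $|W|\le C\varpi$ and $|f_0|\le C\|g\|\varpi$.

Let $\mathsf I_2,\mathsf K_2$ be the modified Bessel functions, and let $s_<$ and
$s_>$ be the smaller and the larger of $s,s'$. A solution of
$\chi''-2\la\chi'-\frac{15}{4s^2}\chi=f$ is
\[
Tf(s)=-\int_0^\infty\ee^{\la(s-s')}\sqrt{ss'}\;
\mathsf I_2(\la s_<)\,\mathsf K_2(\la s_>)\,f(s')\,\dd s' .
\]
Write $m(z)=\min(z,1)$. By the behaviour of $\mathsf I_2$ and $\mathsf K_2$ at
$0$ and at infinity, the kernel is at most
\[
C|\la|^{-1}\,m(|\la|s_<)^{5/2}\,m(|\la|s_>)^{-3/2}\,
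\ee^{-2c|\la|\max(s'-s,\,0)} .
\]
Suppose $|f|\le\varpi$ and $|\la|\ge1$. If $s\le1/|\la|$, each of the ranges
$s'<s$, $s<s'<1/|\la|$ and $s'>1/|\la|$ contributes $O(s^{3/2})$ to $Tf(s)$. If
$s\ge1/|\la|$, the ranges $s'<s$ and $s'>s$ contribute $O(m(s)^{1/2}/|\la|)$ and
$O(\varpi(s)/|\la|^2)$. In both cases
\[
|Tf(s)|\le C\min\big(s^{3/2},1/|\la|\big).
\]
The homogeneous equation has no non-zero bounded solution on $(0,\infty)$, so
$\chi=T(f_0+W\chi)$. For large $|\la|$ the term in $W$ can be absorbed, which
gives
\[
|\chi(s)|\le C\|g\|\min(s^{3/2},1),\qquad
\text{and in particular}\quad|\chi|_{x=1}|\le C\|g\| .
\]
Thus $|f_0+U\chi|\le C\|g\|s^{-1/2}$, and~\eqref{deriv} shows that
$|\ze\,x^{1/2}\chi_x|\le C\|g\|$ on the arc.

\smallskip\noindent b)
Now apply~\eqref{deriv} to the orbits which start on $\pa\Delta$. They stay
in~$\Delta$. Using the maximum principle, we get
\[
|\ze|\sup_\Delta|\chi_x|\le C\Big(\|g\|+\sup_\Delta|\chi|\Big)
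\le C'\Big(\|g\|+\sup_\Delta|\chi_x|\Big).
\]
For large $|\ze|$ the last term can be absorbed. Altogether
$\|\ze Rv\|\le C\|g\|$. The lemma follows, because $v=P^{-1}(g-\ze Rv)$ and
$v(1)=\frac12\int_0^1x^{-1/2}Rv\,\dd x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propqnm}]
We exclude $\RE\ze\le0$ by the usual energy argument (cf.\ \cite{HH00}). Let
$\ph$ be a mode with frequency $\ze\ne0$. The function
$\psi=\ee^{\ze y}x^{-3/2}\ph$ satisfies $\psi_{yy}=(\ze^2+V)\psi$ for
$y\in(0,\infty)$, with $V>0$, and $\psi=O(y^{5/2})$ at~$0$.

If $\RE\ze<0$, then $\psi$ decays exponentially, and integration against
$\bar\psi$ gives $\ze^2<0$, a contradiction. If $\RE\ze=0$, then
$\IM(\bar\psi\psi_y)$ is constant. It vanishes at $y=0$ and tends to
$|\ph(1)|^2\IM\ze$ at infinity, so $\ph(1)=0$. This is impossible, since the
exponent $\ze/2$ is not a positive integer.

The other assertions follow from Lemma~\ref{lemfred}, and from
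Lemma~\ref{lemhigh} with $\vt=\pm(\pi/4-\eps/2)$.
\end{proof}

\section{Proof of the main result: Nonlinear part}\label{secnonlin}

\subsection{The key lemma}

We keep $\vt$ fixed. Let $\eta(\ze)=\dist(\ze,\Om)$. This function is
$1$-Lipschitz and $\eta(\ze)\le|\ze|$. As $\Om$ is stable under addition,
\begin{equation}\label{subadd}
\eta(\ze_1+\ze_2)\le\eta(\ze_1)+\eta(\ze_2).
\end{equation}
Choose $\rho>0$ such that $\eta(\ze)=|\ze|$ for $|\ze|\le2\rho$.

\begin{Def}\label{deffamily}
A test family is a set of paths $\sigma\colon[0,1]\to\C$ of one of the following
two kinds.
\begin{enumerate}[(A)]
\item For a given $K>0$: all the Lipschitz paths such that
$0<|\sigma(0)|\le\rho$ and $|\sigma'|\le K\eta(\sigma)$ almost everywhere.
\item For a given $c>0$: all the constant paths at the points of the sector
\[
\{\,\ze\ne0\;:\;|\arg\ze|\ge\alpha+c,\ \RE(\ze\ee^{\I\vt})\le-c|\ze|\,\}.
\]
In this case we set $K=0$.
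\end{enumerate}
\end{Def}

For a path of type (A), Gronwall's lemma gives
\begin{equation}\label{gronwall}
\ee^{-K}|\sigma(0)|\le\eta(\sigma(r))\le|\sigma(r)|\le\ee^{K}|\sigma(0)|,
\qquad 0\le r\le1 .
\end{equation}
In particular $\sigma$ avoids~$\Om$. Moreover, either $\sigma$ stays in the disc
$|\ze|\le\rho$, or $\eta(\sigma)\ge\ee^{-2K}\rho$ all along~$\sigma$. So the
paths of such a family lie in a compact set disjoint from~$\La$. Together with
Lemmas~\ref{lemfred} and~\ref{lemhigh}, this shows that for every test family
\begin{equation}\label{mult}
\|L(\ze)^{-1}g\|_{\cA^2}+\big|\ze\,(L(\ze)^{-1}g)(1)\big|\le C\|g\|
\qquad\text{at all the endpoints }\ze=\sigma(1).
\end{equation}

If $\hat\ph$ is $\Om$-continuable, let $\hat\ph[\sigma]$ be the value at
$\sigma(1)$ of its continuation along the segment $[0,\sigma(0)]$ followed
by~$\sigma$. Given a test family and $\nu\ge1$, put
\[
\|\ph\|_\nu=\sup_\sigma\frac{\|\hat\ph[\sigma]\|}{w(|\sigma(0)|)},
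\qquad w(s)=\frac{\ee^{\nu s}}{(1+\nu s)^2}.
\]
Weights of this kind are standard in Borel summation along rays (see e.g.\
\cite{CT00}). Here the weight is evaluated at the \emph{initial} point of the
path.

For a Banach space $X$, let $\gR(X)$ be the space of all
$\ph\in t^{-1}X[[t^{-1}]]$ such that $\hat\ph$ is $\Om$-continuable and such
that, for every test family, $\|\ph\|_\nu<\infty$ for some~$\nu$ (and then for
all larger~$\nu$). This space is stable under $\pa_t$ and under bounded linear
maps of the coefficients.

It is also complete, in the following sense: a sequence in $\gR(X)$ which, for
every test family, is Cauchy for some $\|\cdot\|_\nu$, has a limit in $\gR(X)$.
Indeed, take a Lipschitz path in $\C\setminus\Om$ which starts in
$0<|\ze|\le\rho$. After reparametrisation, all its initial pieces, prolonged by
short segments, belong to one family of type~(A). So the Borel transforms
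converge uniformly near~$0$ and uniformly in a neighbourhood of the path.

\begin{lemma}\label{lemkey}
Let $X$ be a Banach algebra and $\ph,\psi\in\gR(X)$. Then $\ph\psi$ and its
primitive $\pa_t^{-1}(\ph\psi)$ without constant term belong to $\gR(X)$. For
every test family and every $\nu\ge1$,
\[
\|\ph\psi\|_\nu\le\frac{8\ee^{K}}{\nu}\,\|\ph\|_\nu\|\psi\|_\nu,\qquad
\|\pa_t^{-1}(\ph\psi)\|_\nu\le4\ee^{2K}\,\|\ph\|_\nu\|\psi\|_\nu .
\]
\end{lemma}

\begin{proof}
a) Let $\sigma$ belong to a family of type (A). For $u\in[0,1]$, define a path
$\xi_u$ by
\begin{equation}\label{flow}
\xi_u'(r)=\frac{\eta(\xi_u)}{\eta(\xi_u)+\eta(\sigma(r)-\xi_u)}\,\sigma'(r),
\qquad \xi_u(0)=u\,\sigma(0).
\end{equation}
This is the vector field of \cite[\S6.2]{Sau13}. By~\eqref{subadd}, the
denominator is at least $\eta(\sigma(r))>0$. As a function of $\xi_u$, the
fraction has Lipschitz constant at most $1/\eta(\sigma(r))$, so the right-hand
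side is $K$-Lipschitz. Hence~\eqref{flow} has a unique solution on $[0,1]$, and
$u\mapsto\xi_u(r)$ is Lipschitz, with
\begin{equation}\label{jac}
|\pa_u\xi_u(r)|\le\ee^K|\sigma(0)| .
\end{equation}
By uniqueness, $\xi_0=0$, $\xi_1=\sigma$ and $\sigma-\xi_u=\xi_{1-u}$. Using
\eqref{subadd} once more, we find $|\xi_u'|\le K\eta(\xi_u)$. Thus \emph{for
$u>0$ the path $\xi_u$ belongs to the same test family as~$\sigma$}.

\smallskip\noindent b)
We claim that $\hat\ph*\hat\psi$ continues along $\sigma$, and that
\begin{equation}\label{convform}
(\hat\ph*\hat\psi)[\sigma]
=\int_0^1\hat\ph[\xi_u]\,\hat\psi[\xi_{1-u}]\,\pa_u\xi_u(1)\,\dd u .
\end{equation}
The argument is that of \cite[Lemma~5.3]{Sau13}. Let $\hat\ph_{u,r}$ and
$\hat\psi_{u,r}$ be the germs at $\xi_u(r)$ obtained by continuation
along~$\xi_u$. By the dichotomy which follows~\eqref{gronwall}, their radii of
convergence are bounded below. For small $z$, define a germ at $\sigma(r)$ by
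\begin{multline*}
h_r(\sigma(r)+z)=\int_0^1\hat\ph_{u,r}\big(\xi_u(r)\big)\,
\hat\psi_{1-u,r}\big(\xi_{1-u}(r)+z\big)\,\pa_u\xi_u(r)\,\dd u\\
+\int_0^z\hat\ph_{1,r}(\sigma(r)+z')\,\hat\psi(z-z')\,\dd z' .
\end{multline*}
This is the convolution integral, taken over the path $u\mapsto\xi_u(r)$
followed by a short segment. For nearby values of $r$ these paths are uniformly
close, so Cauchy's theorem shows that the germs $h_r$ agree. Since
$h_0=\hat\ph*\hat\psi$, the claim follows. As $K$ is arbitrary,
$\hat\ph*\hat\psi$ is $\Om$-continuable.

For a family of type (B), \eqref{jac} and \eqref{convform} hold trivially with
$\xi_u=u\sigma$.

\smallskip\noindent c)
Let $s=|\sigma(0)|$. From \eqref{jac} and \eqref{convform} we obtain
\[
\|(\hat\ph*\hat\psi)[\sigma]\|
\le\ee^K\|\ph\|_\nu\|\psi\|_\nu\int_0^sw(s')\,w(s-s')\,\dd s' .
\]
By symmetry, the integral is at most
\[
8w(s)\int_0^{s/2}\frac{\dd s'}{(1+\nu s')^2}
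\le8w(s)\min\Big(\frac1\nu,\frac s2\Big).
\]
The bound $1/\nu$ gives the first inequality. The Borel transform of
$\pa_t^{-1}(\ph\psi)$ is $-(\hat\ph*\hat\psi)/\ze$, which is $\Om$-continuable
because $0\in\Om$. Since $|\sigma(1)|\ge\ee^{-K}s$, the bound $s/2$ gives the
second inequality.
\end{proof}

In particular, entire functions which vanish at~$0$, such as
$\ph\mapsto\ee^\ph-1$, act on $\gR(X)$.

\subsection{The fixed point}

Our unknowns are the series $v$ of~\eqref{defv} and
$F=(\ee^{-\beta}H)|_{x=1}$. By Lemma~\ref{lemformal}, the pair $(v,F)$ belongs to
$t^{-1}\cA^2[[t^{-1}]]\times t^{-1}\C[[t^{-1}]]$. For any pair in this space, set
\begin{gather*}
p_\flat=\frac\ka t-\frac{\ka x}{2t^2},\qquad
p=p_\flat+x^2(D+3)v,\qquad \gamma=-\tfrac12I_2(p^2),\\
Q=x^2\ee^{\gamma(1)}F-4J_2\big(x^{-2}(\ee^{x^2\gamma}-1)\big).
\end{gather*}
These series have coefficients in $\cA^1$. For the formal solution, $B_x=p$, and
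equations \eqref{Ea} and \eqref{Eb} say that $\beta=x^2\gamma$ and
$H=H_0+x^2Q$. After division by $x^2$, equation~\eqref{Ec} becomes
\begin{equation}\label{veq}
Pv-Rv_t=\frac{\ka}{2t^3}+(D-1)(x^2p_\flat-Qp).
\end{equation}
At $x=1$, equation~\eqref{Ed} reads $F_t=B_t\,(Fp-\ee^{-\gamma}B_t)$. Therefore
the formal solution is a fixed point of the map $(v,F)\mapsto(v^*,F^*)$ defined
by
\begin{align*}
v^*&=(P-R\pa_t)^{-1}\Big[\frac{\ka}{2t^3}+(D-1)(x^2p_\flat-Qp)\Big],\\
a&=\frac\ka t-\frac{\ka}{t^2}+\frac{\ka}{2t^3}+\pa_tv^*(1),\\
F^*&=\pa_t^{-1}\Big[a\,\big(Fp(1)-\ee^{-\gamma(1)}a\big)\Big].
\end{align*}
Here $(P-R\pa_t)^{-1}=\sum_{k\ge0}(P^{-1}R\pa_t)^kP^{-1}$. On Borel transforms
this operator acts as multiplication by $L(\ze)^{-1}$.

If two pairs differ by $O(t^{-n})$, their images differ by $O(t^{-n-1})$. So the
iterates of $(0,0)$ converge to the formal solution in the formal topology.

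\begin{lemma}\label{lemfix}
The formal solution satisfies $v\in\gR(\cA^2)$ and $F\in\gR(\C)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemkey} and~\eqref{mult}, the map sends $\gR(\cA^2)\times\gR(\C)$
to itself. Fix a test family. The norms of $t^{-1}$, $t^{-2}$ and $t^{-3}$ are
bounded independently of $\nu\ge1$. Consider the ball
$\|v\|_\nu,\|F\|_\nu\le M$. We call a function on this ball \emph{small} if its
norm and its Lipschitz constant are at most $C_M/\nu$, with $C_M$ independent
of~$\nu$.

The series $p$ and $Q$ are bounded and Lipschitz on the ball, uniformly
in~$\nu$. By the first inequality of Lemma~\ref{lemkey}, the series $\gamma$,
$\ee^{-\gamma(1)}-1$ and $Qp$ are small. Hence, by~\eqref{mult}, both $v^*$ and
$a$ are sums of a small term and of a fixed term of norm at most $C_1$, where
$C_1$ depends neither on $M$ nor on~$\nu$. The same is then true of
\[
Fp(1)-\ee^{-\gamma(1)}a=-a+\Big(Fp(1)-(\ee^{-\gamma(1)}-1)\,a\Big).
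\]
By the second inequality of Lemma~\ref{lemkey}, for large $\nu$ we have
$\|F^*\|_\nu\le4\ee^{2K}(C_1+1)^2$, and the Lipschitz constant of $F^*$ is
$O(1/\nu)$.

Take $M=4\ee^{2K}(C_1+1)^2$, and then $\nu$ large. The map is a contraction of
the ball, so the iterates of $(0,0)$ form a Cauchy sequence for
$\|\cdot\|_\nu$. These iterates do not depend on the test family. They therefore
have a limit in $\gR(\cA^2)\times\gR(\C)$. This limit is the formal solution,
since the Borel transforms converge uniformly near~$0$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thmmain}}

It remains to extract the coefficient $[H]_4$, which requires a little more
regularity at $x=0$. We write $\equiv$ for equality modulo $x^{1/2}\gR(\cA)$. We
have $p\equiv\ka/t$. Since $I_2x^{1/2}=x^{1/2}I_{5/2}$ and
$J_2x^{1/2}=x^{1/2}J_{3/2}$, it follows that $\gamma\equiv-\ka^2/(4t^2)$ and
$Q\equiv-\ka^2/(2t^2)$. By~\eqref{veq}, the series
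\[
Z=H_0(D+3)v+Qp-x^2p_\flat+\frac{\ka}{2t^3}
\]
satisfies $(D-1)Z=Rv_t$. Hence
\[
Z=xZ(1)+x^{1/2}J_{1/2}\big(x^{1/2}(2D+3)v_t\big)\equiv0 .
\]
Thus $(D+3)v\equiv(\ka^3-\ka)/(2t^3)$, that is,
\[
p\in\frac\ka t-\frac{\ka x}{2t^2}+\frac{(\ka^3-\ka)x^2}{2t^3}
+x^{5/2}\gR(\cA).
\]
Integrating~\eqref{Ea} and exponentiating, we obtain
\[
\ee^\beta=1+e_2x^2+e_3x^3+e_4x^4+x^{9/2}E,\qquad E\in\gR(\cA),
\]
where each $e_j$ is a constant multiple of $t^{-j}$. By~\eqref{Eb},
\[
H=x^4\Big(H|_{x=1}+4\int_x^1\ee^{\beta}\,\xi^{-5}\,\dd\xi\Big).
\]
Reading off the coefficient of $x^4$ gives
\[
\mu=1-\ee^{\gamma(1)}F+2e_2+4e_3-4\int_0^1x^{-1/2}E\,\dd x\ \in\ 1+\gR(\C).
\]
In particular $\hat\mu$ is $\Om$-continuable.

The whole argument remains valid if $\cA^j$ and $\C$ are replaced by the Banach
algebras of bounded holomorphic functions of~$\ka$, on any given disc, with
values in these spaces. This proves~(i).

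The series $\mu$ does not depend on~$\vt$. For small $\eps$, the sector
in~(ii) is covered by two sectors of type~(B), with $\vt=\pm(\pi/4-\eps/2)$.
This proves~(ii). \qed

\section{Proof of Theorem~\ref{thmdiv}}\label{secsing}

We denote by a superscript $(j)$ the coefficient of $\ka^j$. By~\eqref{veq},
\begin{equation}\label{vone}
L(\ze)\,\hat v^{(1)}=\ze^2/4+x^2-\ze x^3 .
\end{equation}
So $\hat v^{(1)}$ is meromorphic in $\ze$, and holomorphic in $x$ for $\RE x>0$.
The Borel transform of $\pa_tB^{(1)}$ is
\[
\Phi=1-\ze x+\ze^2x^2/4-\ze x^3\hat v^{(1)} .
\]
It solves~\eqref{qnm} and is holomorphic at $x=1$.

Let $\Phi_4=x^4+\cdots$ and $\Phi_0=1+\cdots$ be the Frobenius solutions
of~\eqref{qnm} at~$0$, normalised by $[\Phi_0]_4=0$. They are entire in~$\ze$.
We have $\Phi=\Phi_0+G(\ze)\Phi_4$, where $G=[\Phi]_4$ is meromorphic and has the
same poles as $\hat v^{(1)}$. We define $\La'\subset\La$ to be the set of these
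poles.

\begin{lemma}\label{lempoles}
The set $\La'$ is infinite and contains $\La\setminus2\N$.
\end{lemma}

\begin{proof}
a) The monodromy of~\eqref{qnm} around $x=1$ has determinant $\ee^{\I\pi\ze}$.
If $\om\in\La\setminus\La'$, then for $\ze=\om$ the independent solutions $\Phi$
and $\Phi_4$ are both holomorphic at~$1$. Hence $\ee^{\I\pi\om}=1$, and
$\om\in2\N$.

\smallskip\noindent b)
Fix $x\in(\frac12,1)$. We show that $\Phi(\cdot,x)$ is a quotient of entire
functions of exponential type. The coefficients of $\Phi_4=\sum_{n\ge4}c_nx^n$
satisfy
\[
n(n-4)c_n=(n-4)^2c_{n-4}-\ze(2n-5)c_{n-1}.
\]
By induction, $|c_{k+4}|\le\prod_{j=1}^k(1+2|\ze|/j)$. Therefore
$|\Phi_4|\le(1-|x|)^{-2|\ze|-1}$ in the unit disc, and $\Phi_4$, $\Phi_4'$ are of
exponential type in~$\ze$.

Let $\mathsf M(\ze)$ be the monodromy matrix along the circle through $x$ centred
at~$1$, acting on Cauchy data at~$x$. Its entries are entire, and of exponential
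type by Gronwall's lemma. Since $\det\mathsf M=\ee^{\I\pi\ze}$, the matrix
$\mathsf M-\mathrm{Id}$ has a row $(m_1,m_2)$ which does not vanish identically.
We have $m_1\Phi+m_2\Phi'=0$, and the Wronskian $\Phi\Phi_4'-\Phi'\Phi_4$ equals
$4x^3\ee^{-2\ze y}/H_0$. Hence
\[
\Phi=\frac{4x^3\ee^{-2\ze y}}{H_0}\cdot\frac{m_2}{m_1\Phi_4+m_2\Phi_4'} .
\]

\smallskip\noindent c)
Suppose that $\La'$ is finite, and choose a non-zero polynomial $q$ such that
$q\,\hat v^{(1)}$ is entire. Let $x<1$ be close to~$1$. By~b), the entire
function $q\,\hat v^{(1)}(\cdot,x)$ has order at most~$1$. By
Lemma~\ref{lemhigh} with $\vt=\pm\pi/8$, it is $O(|\ze|^d)$ for
$|\arg\ze|\ge7\pi/16$, with $d$ independent of~$x$. The remaining sector has
opening less than~$\pi$. By the Phragm\'en--Lindel\"of principle, the function is
thus a polynomial of degree at most~$d$.

By analytic continuation in $x$, it follows that $\hat v^{(1)}$ is a rational
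function of $\ze$ with values in~$\cA^2$. Write
$\hat v^{(1)}=\ze^kv_*+O(\ze^{k-1})$ at infinity, with $v_*\neq0$. The operator
$R$ is injective on $\cA^2$, so~\eqref{vone} forces $k=1$ and $Rv_*=1/4$. This
is impossible, because $Rv_*$ tends to $0$ as $x\to0$.
\end{proof}

We now transfer these poles to~$\mu$. Let $b(t)=[B^{(1)}]_4$, so that
$G=-\ze\hat b$. From the Frobenius expansion of $\Phi$, there are constants $d_j$
such that, coefficientwise in $t^{-1}$,
\[
B^{(1)}=\log t+\sum_{j=1}^3d_j\frac{x^j}{t^j}+d_4\frac{x^4\log x}{t^4}
+b\,x^4+O(x^5\log x).
\]
We have $H^{(1)}=\beta^{(1)}=0$, so at order $\ka^2$ equation~\eqref{Ed} reads
\[
\pa_t\big(H^{(2)}-\beta^{(2)}H_0\big)
=x\,B_t^{(1)}\big(H_0B_x^{(1)}-B_t^{(1)}\big).
\]
By~\eqref{Ea}, $[\beta^{(2)}H_0]_4$ is a multiple of $t^{-4}$. Taking the
coefficient of $x^4$ therefore gives
$t\,\pa_t\mu^{(2)}=-4b+\mathrm{const}\cdot t^{-4}$. In the Borel plane this
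becomes
\begin{equation}\label{mutwo}
\pa_\ze\big(\ze\hat\mu^{(2)}\big)
=-\frac{4G(\ze)}{\ze}+\mathrm{const}\cdot\ze^3 .
\end{equation}

Let $\om\in\La'$ be a pole of $G$ of order $k+1$, and fix a branch of $\hat\mu$
near~$\om$. Continue this branch once along a small circle centred at~$\om$, and
set
\[
S(\ka)=\oint(\ze-\om)^k\,\pa_\ze(\ze\hat\mu)\,\dd\ze .
\]
By Theorem~\ref{thmmain}(i), $S$ is an entire function. By~\eqref{mutwo}, its
coefficient of $\ka^2$ is not zero. So the zeros of $S$ form a closed discrete
set, and this set contains every $\ka$ for which the branch extends
holomorphically to~$\om$.

For any other $\ka$, the function $\hat\mu$ is not entire. Its radius of
convergence is positive by Theorem~\ref{thmmain}, which gives the last assertion
of Theorem~\ref{thmdiv}. \qed

\end{document}
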